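\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ub}{\bar u}
\newcommand{\U}{\mathcal U}
\newcommand{\Y}{\mathcal Y}

\begin{document}

\title{Two-weighted Poincar\'e inequalities on metric spaces\\
without maximal functions and covering lemmas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract}.
We give a short proof of the theorem of Bj\"orn and Ka\l amajska that a
$p$-Poincar\'e inequality for a locally doubling measure $\mu$ improves to an
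$L^q$ estimate with respect to a second, possibly lower-dimensional, measure
$\nu$. The energy at each point is spread over a ball of prescribed
$\nu$-measure, after which Fubini's theorem and Minkowski's inequality give both
the estimate and the existence of Lebesgue points. The limiting exponent is
reached by truncation. Only reverse doubling is required of $\nu$. We also deduce
the corresponding compact embeddings.}

\section{Introduction}

For $1\le p<n$ and $q=np/(n-p)$, the Sobolev--Poincar\'e inequality bounds the
$L^q$ oscillation of a function on a ball in $\R^n$ by the $L^p$ norm of its
gradient. Haj\l asz--Koskela~\cite{HK95}, \cite{HK00} showed that on doubling
metric measure spaces, such a gain of integrability follows from the inequality
\begin{equation}\label{eq-PI}
\fint_B|u-u_B|\,d\mu\le C_0(\diam B)^\al
\biggl(\fint_{\la B}g^p\,d\mu\biggr)^{1/p},
\qquad\text{where } u_B=\fint_B u\,d\mu .
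\end{equation}
Inequalities with two weights were studied in Chanillo--Wheeden~\cite{CW} and
Bj\"orn~\cite{Bj}.

In this paper we give a simpler proof of the following result of
Bj\"orn--Ka\l amajska \cite[Theorem~1.1]{BK}, on which their embedding and trace
theorems for locally doubling measures rest. The terminology is recalled in
Section~\ref{sect-PI}.

\begin{thm}[Two-weighted self-improvement]\label{thm-main}
Let $1\le p<q<\infty$, $\al>0$ and $\la\ge1$, and let $E$ be a uniformly perfect
subset of a metric space $X$. Suppose that on the balls centred in $E$, the
measures $\mu$ and $\nu$ are doubling and the pair $(u,g)$
satisfies~\eqref{eq-PI}. Suppose also that $u(x)=\lim_{\rho\to0}u_{B(x,\rho)}$
for $\nu$-a.e.\ $x\in E$. For $B=B(x_0,r)$ with $x_0\in E$, put
\begin{equation}\label{eq-Theta}
\Theta=\sup_{0<\rho\le r}\,\sup_{x\in E\cap B}
\frac{\rho^\al\nu(B(x,\rho))^{1/q}}{\mu(B(x,\la\rho))^{1/p}}.
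\end{equation}
Then for every $q'<q$,
\begin{equation}\label{eq-main}
\biggl(\int_{E\cap B}|u-u_B|^{q'}\,d\nu\biggr)^{1/q'}
\le C\Theta\,\nu(E\cap B)^{1/q'-1/q}
\biggl(\int_{2\la B}g^p\,d\mu\biggr)^{1/p},
\end{equation}
with $C$ independent of $B$, $u$ and $g$. If $(u,g)$ has the truncation
property, then \eqref{eq-main} holds with $q'=q$ as well.
\end{thm}

The proof in \cite{BK} follows \cite[Theorem~5.3]{HK00} and
Heinonen--Koskela~\cite[Lemma~5.15]{HeK}. A telescoping series is split, as in
Hedberg~\cite{Hed}, at an index which depends on the point and is chosen by
means of a maximal function. The $5$-covering lemma gives a weak type
inequality, which is then integrated using a second optimized splitting. Another
maximal function and another covering are used for the existence of Lebesgue
points. The earlier argument in \cite{HK95} also passes through a covering lemma
and a weak type inequality.

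Other approaches to self-improvement use good-$\la$ inequalities
(Franchi--P\'erez--Wheeden~\cite{FPW}), rearrangements (Lerner--P\'erez~\cite{LP})
or sparse domination (Lerner--Lorist--Ombrosi~\cite{LLO}); see
Claros--P\'erez--Zheng~\cite{CPZ} for recent results on cubes. Nondoubling target
measures are treated, under various other assumptions, in
Chua--Wheeden~\cite{ChW}, M\"ak\"al\"ainen~\cite{Mak} and Anttila~\cite{Ant}. The
last paper partially generalizes \cite{BK} to abstract energy measures.

Our idea is to index the telescoping series by the $\nu$-measure of the balls
instead of their radius. If $dm=g^p\,d\mu$ has total mass one, then the term
belonging to a ball of measure about $s$ is at most
$C\Theta s^{-1/q}h_s^{1/p}$, where
\[
0\le h_s\le1\qquad\text{and}\qquad\int h_s\,d\nu\le s .
\]
The function $h_s$ is obtained by spreading the mass at each point over the
largest ball around that point with $\nu$-measure at most $s$. Its two bounds
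hold without any doubling assumption, and Minkowski's inequality turns them into
\eqref{eq-main}. This has the following advantages:
\begin{itemize}
\item For $q'<q$, no maximal function, covering lemma, weak type inequality or
optimization is needed.
\item The Lebesgue points come from the convergence of the same series.
\item The estimate holds on every subset of $E\cap B$. It can therefore be
applied directly to level sets, which gives the case $q'=q$.
\item Doubling of $\nu$ is used only to deduce reverse doubling.
\end{itemize}

The telescoping itself is standard, see \cite{HK00}. The truncation method is
due to Maz$'$ya~\cite{Maz}, and we use it with a median as in
Haj\l asz~\cite{Haj}. Integrating over a subset and choosing between two bounds
at each scale is reminiscent of Adams' proof \cite{Ad} of the trace inequality
for Riesz potentials, and of the use of pseudo-Poincar\'e inequalities in
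Bakry--Coulhon--Ledoux--Saloff-Coste~\cite{BCLS}. The measure of balls was used
in place of the distance by Mac\'\i as--Segovia~\cite{MS}.

In Section~\ref{sect-PI} we prove Theorem~\ref{thm-main} in a local form, which
also contains \cite[Theorem~4.1]{BK}. That section uses only basic measure
theory. Section~\ref{sect-emb} shows how the embedding theorems
\cite[Theorems~1.3 and~5.1]{BK} follow.

\section{Self-improvement of Poincar\'e inequalities}\label{sect-PI}

Throughout, $\mu$ and $\nu$ are complete Borel measures on a metric space
$(X,d)$, the set $E\subset X$ is $\nu$-measurable, $1\le p<q<\infty$, $\al>0$,
$\la\ge1$ and $0<r_0\le\infty$. Balls are open and have a specified centre and a
finite radius, and $tB(x,\rho)=B(x,t\rho)$. Averages are always taken with
respect to $\mu$, and
\[
\osc(u,B):=\fint_B|u-u_B|\,d\mu .
\]
We consider the following assumptions, each for all $x\in E$ and $0<\rho\le r_0$.
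\begin{itemize}
\item[\bf(D)] \emph{Doubling of $\mu$}:
\quad $0<\mu(B(x,2\rho))\le C_\mu\,\mu(B(x,\rho))<\infty$.
\item[\bf(R)] \emph{Reverse doubling of $\nu$}, with a fixed $0<\kappa<1$:
\[
0<\nu(B(x,\kappa\rho))\le\tfrac12\nu(B(x,\rho))<\infty.
\]
\item[\bf(P)] \emph{Poincar\'e inequality}: $u\in L^1(B(x,\rho),\mu)$, $g\ge0$ and
\[
\osc(u,B(x,\rho))\le C_P\,\rho^\al
\biggl(\fint_{B(x,\la\rho)}g^p\,d\mu\biggr)^{1/p}.
\]
\end{itemize}
The pair $(u,g)$ has the \emph{truncation property} if, whenever $l_1<l_2$,
the functions $\max\{l_1,\min\{u,l_2\}\}$ and $g\chi_{\{l_1<u<l_2\}}$ satisfy (P)
with the same constants. In the next theorem and its proof, $C$ depends only on
$p$, $q$, $\al$, $\la$, $\kappa$, $C_\mu$ and $C_P$.

\begin{thm}[Local self-improvement]\label{thm-local}
Assume\/ {\rm(D)}, {\rm(R)} and\/ {\rm(P)}. Let $B=B(x_0,r)$ with $x_0\in E$ and
$2\la r\le r_0$, and let $F=E\cap B$. Suppose that $\Theta$ in \eqref{eq-Theta}
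and $G:=\|g\|_{L^p(2\la B,\mu)}$ are finite.
\begin{enumerate}
\item[\rm(i)] For $\nu$-a.e.\ $x\in F$ there is $\ub(x)\in\R$ such that
$\fint_{B(x,\rho)}|u-\ub(x)|\,d\mu\to0$ as $\rho\to0$.
\item[\rm(ii)] For all $\nu$-measurable $A\subset F$ and $0<q'<q$,
\[
\|\ub-u_B\|_{L^{q'}(A,\nu)}\le\frac{C}{q-q'}\,\Theta\,\nu(A)^{1/q'-1/q}\,G.
\]
\item[\rm(iii)] If $(u,g)$ has the truncation property, then
$\|\ub-u_B\|_{L^q(F,\nu)}\le C\Theta G$.
\end{enumerate}
\end{thm}

Theorem~4.1 in \cite{BK} assumes that
$\nu(B(x,\rho'))\le C(\rho'/\rho)^\delta\nu(B(x,\rho))$ for $\rho'<\rho$ and some
$\delta>0$. This implies (R), so that theorem is a special case of
Theorem~\ref{thm-local}.

\begin{remark}[\emph{Uniform perfectness}]\label{rem-perfect}
As in \cite[Remark~4.3]{BK}, we say that $E$ is \emph{uniformly perfect} up to
the scale $r_0$ if there is $0<\tau<1$ such that $E$ meets
$B(x,\rho)\setminus B(x,\tau\rho)$ for all $x\in E$ and $0<\rho\le r_0$. In
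Theorem~\ref{thm-main}, $r_0=\infty$.

A bounded set which is uniformly perfect in the customary sense satisfies this
condition for every finite $r_0$, with $\tau$ depending on $r_0/{\diam E}$. Our
proof then gives \eqref{eq-main} for every ball, with $C$ depending also on an
upper bound for $r/{\diam E}$. Such a dependence cannot be avoided. Indeed, let
$\mu$ be the Lebesgue measure on $\R^2$, $E=B(0,1)$, $\nu=\mu|_E$, $p=2$,
$\al=\la=1$, $B=B(0,r)$, $u(x)=\min\{\log r,\log_+(r/|x|)\}$ and $g=|\nabla u|$.
As $r\to\infty$, $\Theta$ stays bounded and the two sides of \eqref{eq-main} grow
like $\log r$ and $(\log r)^{1/2}$, respectively.
\end{remark}

\begin{remark}[\emph{Measurability}]\label{rem-meas}
The set $F$ is separable. Indeed, for small $\varepsilon$, an
$\varepsilon$-separated subset of $F$ gives disjoint balls of positive
$\mu$-measure inside $2B$, and is therefore countable. Also, $\ub$ is
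$\nu$-measurable, since $x\mapsto\int_{B(x,\rho)}f\,d\mu$ is lower semicontinuous
for $f\ge0$, and hence $x\mapsto u_{B(x,\rho)}$ is a Borel function on $F$.
\end{remark}

The following lemma takes the place of the maximal function. It involves no
doubling condition.

\begin{lem}[Spreading of mass]\label{lem-spread}
Let $F\subset X$ be separable with $\nu(F)<\infty$, and let $m$ be a finite Borel
measure on $X$. For every $s>0$ there is a Borel function $h_s:F\to[0,m(X)]$ such
that
\begin{equation}\label{eq-h-int}
\int_Fh_s\,d\nu\le s\,m(X)
\end{equation}
and, for all $x\in F$ and $\rho>0$,
\begin{equation}\label{eq-h-point}
m(B(x,\rho/2))\le h_s(x)\qquad\text{if }\nu(B(x,\rho))\le s.
\end{equation}
\end{lem}

\begin{proof}
Let $U(y)$ be the union of all balls with centre $y$ and $\nu$-measure at most
$s$. These balls are nested, so $\nu(U(y))\le s$. Put
\[
h_s(x)=m(\{y\in X:x\in U(y)\}).
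\]
The set $\{(x,y)\in F\times X:x\in U(y)\}$ is open, because
$B(y',t-\varepsilon)\subset B(y,t)$ when $d(y,y')<\varepsilon$. As $F$ is
separable, this set is a countable union of open rectangles. Thus Fubini's
theorem applies and gives
\[
\int_Fh_s\,d\nu=\int_X\nu(F\cap U(y))\,dm(y)\le s\,m(X).
\]
If $\nu(B(x,\rho))\le s$ and $y\in B(x,\rho/2)$, then
$x\in B(y,\rho/2)\subset B(x,\rho)$, so $x\in U(y)$. This proves
\eqref{eq-h-point}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm-local} and~\ref{thm-main}}

\begin{proof}[Proof of Theorem~\ref{thm-local}]
Let $dm=g^p\chi_{2\la B}\,d\mu$, so that $m(X)=G^p$, and take $h_s$ from
Lemma~\ref{lem-spread}. By (P) and \eqref{eq-Theta} with $x=x_0$ and $\rho=r$,
\begin{equation}\label{eq-top}
\osc(u,B)+\osc(u,2B)\le C\Theta\,\nu(B)^{-1/q}G.
\end{equation}

\emph{Parts\/ {\rm(i)} and\/ {\rm(ii)}.}
We may assume that $a:=\nu(A)>0$ and, by H\"older's inequality, that $q'\ge p$.
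Set
\[
H=\sum_{k\in\Z}(2^ka)^{-1/q}\,h_{2^ka}^{1/p}.
\]
From $h_s\le G^p$ and \eqref{eq-h-int} we get
$\int_Ah_s^{q'/p}\,d\nu\le G^{q'}\min\{a,s\}$. Minkowski's inequality therefore
yields
\begin{equation}\label{eq-H}
\|H\|_{L^{q'}(A,\nu)}
\le a^{1/q'-1/q}\,G\sum_{k\in\Z}2^{-k/q}\min\{1,2^{k/q'}\}
\le\frac{C}{q-q'}\,a^{1/q'-1/q}\,G.
\end{equation}
In particular, $H(x)<\infty$ for $\nu$-a.e.\ $x\in A$. Fix such a point, and for
$j=0,1,\ldots$ let
\[
\rho_j=\kappa^jr,\qquad B_j=B(x,\rho_j/(2\la)),\qquad s_j=\nu(B(x,\rho_j)).
\]
Note that $\la B_j=B(x,\rho_j/2)\subset2B$. Let $k$ be the integer with
$2^{k-1}a<s_j\le2^ka$. Using (P) and (D), then \eqref{eq-Theta}, and finally
\eqref{eq-h-point}, we obtain
\[
\osc(u,B_j)\le\frac{C\rho_j^\al\,m(\la B_j)^{1/p}}{\mu(B(x,\la\rho_j))^{1/p}}
\le\frac{C\Theta\,m(\la B_j)^{1/p}}{s_j^{1/q}}
\le\frac{C\Theta\,h_{2^ka}(x)^{1/p}}{(2^ka)^{1/q}}.
\]
By (R), $s_{j+1}\le s_j/2$, so different $j$ give different $k$. Hence
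\begin{equation}\label{eq-series}
\sum_{j=0}^\infty\osc(u,B_j)\le C\Theta H(x)<\infty.
\end{equation}

For balls $B'\subset B''$ of comparable $\mu$-measure,
$|u_{B'}-u_{B''}|\le C\osc(u,B'')$. By (D), this applies to $B\subset2B$, to
$B_0\subset2B$ (since $2B\subset B(x,3r)$) and to $B_{j+1}\subset B_j$. So by
\eqref{eq-top} and \eqref{eq-series}, the averages $u_{B_j}$ converge to a number
$\ub(x)$ with
\begin{equation}\label{eq-pointwise}
|\ub(x)-u_B|\le C\Theta\bigl(\nu(B)^{-1/q}G+H(x)\bigr).
\end{equation}
Moreover, $\osc(u,B_j)\to0$ and thus $\fint_{B_j}|u-\ub(x)|\,d\mu\to0$. By (D),
the same holds for $B(x,\rho)$ as $\rho\to0$, so $\ub(x)$ does not depend on $A$.
The choice $A=F$ gives (i). Since $a\le\nu(B)$, part (ii) follows from
\eqref{eq-H} and \eqref{eq-pointwise}.

\emph{Part\/ {\rm(iii)}.}
Let $c$ be a median of $u$ in $B$, i.e.\ each of the sets $\{u\le c\}$ and
$\{u\ge c\}$ contains at least half of the $\mu$-measure of $B$. For $t>0$, let
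\[
w=\max\{c+t,\min\{u,c+2t\}\}\quad\text{and}\quad
A=\{x\in F:\ub(x)\ge c+2t\}.
\]
Then $w_B\le c+\frac32t$. Truncation is $1$-Lipschitz, so (i) shows that
$\bar w=c+2t$ on $A$. Applying (ii) with $q'=1$ to $w$ and
$g\chi_{\{c+t<u<c+2t\}}$, we get
\[
\tfrac12t\,\nu(A)\le C\Theta\,\nu(A)^{1-1/q}\,m(\{c+t<u<c+2t\})^{1/p}.
\]
Together with the symmetric estimate for the levels $c-2t$ and $c-t$, this gives
\[
t^q\,\nu(\{x\in F:|\ub(x)-c|\ge2t\})\le C\Theta^q\,m(\{t<|u-c|<2t\})^{q/p}.
\]
Now sum over $t=2^k$, $k\in\Z$. The sets on the right are disjoint and $q/p>1$,
so
\[
\int_F|\ub-c|^q\,d\nu
\le\sum_{k\in\Z}2^{(k+2)q}\,\nu(\{x\in F:|\ub(x)-c|\ge2^{k+1}\})
\le C\Theta^qG^q.
\]
Finally, $|u-u_B|\ge|c-u_B|$ on at least half of $B$, whence
$|c-u_B|\le2\osc(u,B)$. By \eqref{eq-top}, we may thus replace $c$ by $u_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Condition (D) is assumed, and (P) follows from \eqref{eq-PI} because
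$\diam B(x,\rho)\le2\rho$. We recall the usual argument for (R). Given $x\in E$
and $\rho$, choose $z\in E$ with $\tau\rho/2\le d(x,z)<\rho/2$, where $\tau$ is
as in Remark~\ref{rem-perfect}. Then
\[
B(z,\tau\rho/4)\subset B(x,\rho)\setminus B(x,\tau\rho/4)
\quad\text{and}\quad B(x,\rho)\subset B(z,2\rho).
\]
Doubling of $\nu$ at $z$ gives
$\nu(B(x,\tau\rho/4))\le(1-\gamma)\nu(B(x,\rho))$ with a fixed $\gamma>0$, and
(R) follows by iteration.

We may assume that $\Theta$ and $G$ are finite. By (i) and the assumption on $u$,
we have $\ub=u$ $\nu$-a.e.\ in $E\cap B$. Parts (ii), with $A=E\cap B$, and (iii)
of Theorem~\ref{thm-local} now give the two assertions.
\end{proof}

\section{Compact embeddings}\label{sect-emb}

The passage from Theorem~\ref{thm-local} to embeddings is essentially the one in
\cite{BK}, and is included for completeness. In this section $E$ is totally
bounded, $r_0<\infty$, and (D) and (R) hold. A function $u$ is represented on $E$
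by $\ub$. For $0<r\le r_0$, let
\[
\theta(r)=\sup_{0<\rho\le r}\,\sup_{x\in E}
\frac{\rho^\al\nu(B(x,\rho))^{1/q}}{\mu(B(x,\rho))^{1/p}}
\quad\text{and}\quad
\eta(r)=\sup_{x\in E}\nu(B(x,r)).
\]
Total boundedness gives $\nu(E)<\infty$ and $\eta(r_0/2)<\infty$. Hence
$\eta(r)\to0$ as $r\to0$, by~(R).

\begin{cor}[Compactness]\label{cor-comp}
Assume that $\theta(r)<\infty$ for some $r$. Let $\U$ be a bounded subset of
$L^1(X,\mu)$, $L^p(X,\mu)$ or $L^1(E,\nu)$. Suppose that each $u\in\U$
satisfies\/ {\rm(P)}, with fixed constants, for some $g$ with
$\|g\|_{L^p(X,\mu)}\le1$. Then $\U$ is precompact in $L^{q'}(E,\nu)$ for
$1\le q'<q$. If the pairs $(u,g)$ have the truncation property, then $\U$ is
bounded in $L^q(E,\nu)$, and precompact there if $\theta(r)\to0$ as $r\to0$.
\end{cor}

\begin{proof}
We may assume that $q'\ge p$, and under the truncation property we allow $q'=q$.
For small $r$, let $\{x_i\}$ be a maximal $r$-separated subset of $E$. It is
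finite, and the balls $B_i=B(x_i,r)$ cover $E$. If $2\la B_i$ meets $2\la B_j$,
then $\frac12B_j\subset5\la B_i$. As the balls $\frac12B_j$ are disjoint, (D)
shows that the overlap of the balls $2\la B_i$ is bounded independently of $r$.

Partition $E$ into measurable sets $A_i\subset B_i$ and let
$Tu=\sum_iu_{B_i}\chi_{A_i}$. By Theorem~\ref{thm-local} and since $q'\ge p$,
\begin{align*}
\|\ub-Tu\|_{L^{q'}(E,\nu)}
&\le C\theta(r)\eta(r)^{1/q'-1/q}
\biggl(\sum_i\int_{2\la B_i}g^p\,d\mu\biggr)^{1/p}\\
&\le C\theta(r)\eta(r)^{1/q'-1/q},
\end{align*}
where $C$ may depend on $q'$ but not on $r$ or $u$. The set $T\U$ lies in a
finite-dimensional space and is bounded. This is clear for the first two norms,
and follows from the last estimate for the third. So $\U$ is bounded in
$L^{q'}(E,\nu)$, and totally bounded whenever the right-hand side tends to $0$
as $r\to0$.
\end{proof}

Let $g_u$ denote the minimal $p$-weak upper gradient of $u$, and let $\Y$ be
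either the Newtonian space $N^{1,p}(X,\mu)$ or the space
$D^p(X,\mu)\cap L^1(E,\nu)$. Their norms are, up to equivalence,
\[
\|g_u\|_{L^p(X,\mu)}+\|u\|_{L^p(X,\mu)}\quad\text{and}\quad
\|g_u\|_{L^p(X,\mu)}+\|u\|_{L^1(E,\nu)},
\]
respectively. We use two standard facts from Bj\"orn--Bj\"orn
\cite[Chapter~2]{BB}. The truncation of $u$ at the levels $l_1<l_2$ has
$g_u\chi_{\{l_1<u<l_2\}}$ as a $p$-weak upper gradient, and
$g_v\le L\chi_{\{v\ne0\}}$ $\mu$-a.e.\ if $v$ is $L$-Lipschitz.

\begin{cor}[Newtonian spaces]\label{cor-Newt}
Let $\al=1$. Assume that $\nu$ also satisfies\/ {\rm(D)}, and that\/ {\rm(P)}
holds with fixed constants for all pairs $(u,g_u)$ with $g_u\in L^p(X,\mu)$ and
$u$ integrable on the balls in\/ {\rm(P)}. Then the embedding
$\Y\hookrightarrow L^q(E,\nu)$ is bounded if $\theta(r_0)<\infty$, and compact if
$\theta(r)\to0$ as $r\to0$. Both conditions are necessary if there is $c>0$ such
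that $\nu(E\cap B(x,r))\ge c\nu(B(x,r))$ for all $x\in E$ and $0<r\le r_0$.
\end{cor}

\begin{proof}
Sufficiency follows from Corollary~\ref{cor-comp}. For necessity, let $B=B(x,r)$
with $x\in E$ and $r\le r_0/2$, and put
\[
v=\frac{(r-\dist(\,\cdot\,,B))_+}{\mu(2B)^{1/p}}.
\]
Then $v$ vanishes outside $2B$, $\|v\|_{N^{1,p}(X,\mu)}\le C$ and
\[
\|v\|_{L^q(E,\nu)}\ge\frac{r\nu(B)^{1/q}}{C\mu(B)^{1/p}}.
\]
The function $w=v/\|v\|_{L^q(E,\nu)}$ satisfies
$\|w\|_{L^1(E,\nu)}\le\eta(2r)^{1-1/q}$.

If $\theta(r)\not\to0$, we thus obtain a bounded sequence $w_j$ in $\Y$ which has
norm $1$ in $L^q(E,\nu)$ and tends to $0$ in $L^1(E,\nu)$. So the embedding is
not compact. If $\theta(r_0)=\infty$, then $\theta(r)=\infty$ for all $r$, since
total boundedness and (D) control the radii which are bounded away from zero. We
can then arrange that $w_j\to0$ in $\Y$, so the embedding is not bounded.
\end{proof}

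\end{document}
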